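# Most nilpotent orbits in $\mathfrak{sl}_n$ have no differential operators of negative degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Astashkevich and Brylinski quantized the minimal nilpotent orbit using "exotic" differential operators of degree $-1$, as part of a program for general nilpotent orbits. We prove that such operators do not exist on almost all nilpotent orbits of $\mathfrak{sl}_n$. This disproves a conjecture of Brylinski. For almost all orbits we also prove that the algebra of symbols is not finitely generated, and that the ring of differential operators is not simple, not finitely generated, and neither left nor right Noetherian. The statements about this ring hold for the nilpotent cone of $\mathfrak{sl}_n$ for every $n\ge 6$.

## 1. Introduction

We work over $\mathbb C$. Write $R(\cdot)$ for regular functions and $\mathcal D(\cdot)$ for algebraic differential operators. For a nilpotent orbit $\mathcal O$, dilation grades $R(\mathcal O)$, $\mathcal D(\mathcal O)$ and the symbol algebra $R(T^*\mathcal O)$. A subscript $d$ denotes this Euler degree.

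Astashkevich and Brylinski [AB1] constructed operators of degree $-1$ on the minimal orbit of a classical Lie algebra. In [AB2] they used them to write the equivariant star product as
$$f_x\star f=f_xf+\tfrac12\{f_x,f\}\,t+\Lambda^x(f)\,t^2 ,$$
where $f_x$ is a linear function and $\Lambda^x$ is a quotient of differential operators. They expected exotic operators on general nilpotent orbits.

Brylinski [Br] constructed $\Lambda^x$ for the cotangent bundle of every flag variety of $SL_n$. It is the adjoint of multiplication by a linear function, for a positive definite inner product. As part of her program for general orbits, she conjectured [Br, §10] that $\Lambda^x=P^{-1}L^x$, where $P$ and $L^x$ are algebraic differential operators and $P$ is invertible on regular functions.

**Previous results.** The results known to me for nilpotent orbits and related homogeneous spaces are all positive.

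- Levasseur and Stafford described $\mathcal D(\mathcal O)$ for the minimal orbit of $\mathfrak{sl}_n$ [LS1].
- Building on [BBP], they proved that every highest weight cone has operators of degree $-1$, and that its functions form a simple $\mathcal D$-module [LS2].
- Hsu [Hs] proved that the rings of differential operators on Braverman–Kazhdan spaces are simple and Noetherian.
- Fu and Liu [FL] proved that the symbol algebra of a quasi-affine horospherical space is the coordinate ring of a symplectic variety.

Negative results were known for other cones. On the cone over a plane cubic, $\mathcal D$ has no negative part and is not Noetherian [BGG]. Mallory [Ma] found Gorenstein rational singularities, such as the cone over a cubic surface, on which $\mathcal D$ has no negative part. I know of no earlier example of either phenomenon on a nilpotent orbit, or on any symplectic singularity.

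**New results.** Let $\mathcal O=\mathcal O_\lambda\subset\mathfrak{sl}_n$ be the nonzero orbit of Jordan type $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$.

**Theorem A.** *Suppose that the Jordan blocks of size at least $2$ have average size at least $18$. Then:*

1. *$R_d(T^*\mathcal O)=0$ and $\mathcal D_d(\mathcal O)=0$ for all $d<0$.*
2. *$R(T^*\mathcal O)$ is not a finitely generated algebra.*

**Theorem B.** *Suppose that $\lambda_i-\lambda_{i+1}\ge6$ for some $i$. Then $\mathcal D(\mathcal O)$ is not finitely generated, not left Noetherian, not right Noetherian and not simple. Moreover $R(\mathcal O)$ is not a simple $\mathcal D(\mathcal O)$-module.*

**Corollary C.**

1. *Brylinski's conjecture is false for the full flag variety of $SL_n$ when $n\ge18$.*
2. *The proportion of nilpotent orbits of $\mathfrak{sl}_n$ to which both theorems apply tends to $1$ as $n\to\infty$.*

Thus a typical orbit has many "new" operators in the weak sense of [AB1], since no finite set generates $\mathcal D(\mathcal O)$. But none of them lowers degree, which is what the quantization program requires.

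The constant $18$ is not optimized. I do not classify the orbits that have operators of negative degree, and I treat only type A.

Theorem A is proved in §§3–6. We expand a symbol in Gelfand–Tsetlin coordinates and find vanishing conditions on its leading coefficient along a graphic hyperplane arrangement. Rational curves then turn these conditions into a degree bound. Theorem B is proved in §7, on a four-dimensional slice. As in Nagata's counterexample to Hilbert's fourteenth problem [Na], we find a slope that is approached but never attained.

## 2. Coordinates

We use the description of orbit closures and their slices as Coulomb branches.

Fix integers $k_i,N_i\ge0$ for $1\le i\le n-1$. Let $I$ be a disjoint union of *layers* $I_i$ with $|I_i|=k_i$. Let $\mathfrak t=\mathbb C^I$ have coordinates $w_\alpha$, and let $W=\prod S_{k_i}$. Add a vertex $*$ with $w_*=0$. Define a graph on $I\cup\{*\}$ as follows.

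- *Root edges* join any two vertices in the same layer.
- *Matter edges* join any two vertices in adjacent layers. They also join $*$ to each vertex of $I_i$ when $N_i>0$.

An edge $e$ from $I_i$ to $*$ has multiplicity $N_e=N_i$. All other edges have $N_e=1$. For $e=\alpha\beta$ put $z_e=w_\alpha-w_\beta$, with the matter edges oriented $W$-invariantly.

Let $b_\alpha$ be coordinates on $(\mathbb C^*)^I$. For $\mu\in\mathbb Z^I\subset\mathfrak t$ put
$$l_e(\mu)=N_e|z_e(\mu)|,\qquad r^\mu=b^\mu\prod_{\substack{e\ \mathrm{matter}\\ z_e(\mu)<0}}z_e^{\,l_e(\mu)},\qquad \Delta(\mu)=\tfrac12\sum_{\mathrm{matter}}l_e(\mu)-\sum_{\mathrm{root}}l_e(\mu).$$

The Coulomb branch $M=\operatorname{Spec}\mathcal A$ has the following properties. See [BFN1, §§4–6], and [BFM] for the rank one model in (F3).

**(F1)** $M$ is a normal affine variety, flat over $\mathfrak t/W$. The ring $\widetilde{\mathcal A}=\mathbb C[\mathfrak t]\otimes_{\mathbb C[\mathfrak t]^W}\mathcal A$ embeds $W$-equivariantly in $\mathbb C(\mathfrak t)[b^{\pm1}]$. It is graded by $\deg w_\alpha=1$ and $\deg r^\mu=\frac12\sum_{\mathrm{matter}}l_e(\mu)$.

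**(F2)** Over the complement of the root hyperplanes $z_e=0$, the module $\widetilde{\mathcal A}$ is free with basis $\{r^\mu\}$.

**(F3)** Over the generic point of a root hyperplane $w_\alpha=w_\beta$, the algebra $\widetilde{\mathcal A}$ is generated by the monomials $b^\mu$ and by $(b_\alpha-b_\beta)/(w_\alpha-w_\beta)$.

For partitions $\lambda'\le\lambda$ of $n$, take $k_i=\sum_{j\le i}(\lambda_j-\lambda_j')$ and $N_i=\lambda_i-\lambda_{i+1}$. Then $M$ is the transversal slice to $\mathrm{Gr}^{\lambda'}$ in the affine Schubert variety $\overline{\mathrm{Gr}}{}^{\lambda}$ [BFN2, Theorem 3.10 and the remarks following it]. Together with Lusztig's open embedding $\overline{\mathcal O}_\lambda\subset\overline{\mathrm{Gr}}{}^\lambda$ [Lu] and the local product structure of Schubert varieties [KL], this gives:

**(F4)** For $\lambda'=(1^n)$ we have $M=\overline{\mathcal O}_\lambda$, and the grading is the Euler grading.

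**(F5)** In general, a Zariski neighbourhood in $\overline{\mathcal O}_\lambda$ of the generic point of $\mathcal O_{\lambda'}$ is isomorphic to an open subset of $\mathbb A^r\times M$. The orbit $\mathcal O_{\lambda'}$ corresponds to $\mathbb A^r\times\{\text{vertex}\}$.

The closure $\overline{\mathcal O}_\lambda$ is normal and its boundary has codimension at least two. It therefore has the same functions and differential operators as $\mathcal O_\lambda$.

## 3. The leading coefficient of a symbol

In §§3–6 we take $\lambda'=(1^n)$, so $k_i=\lambda_1+\dots+\lambda_i-i$. Put $k_0=k_n=0$.

Let $F\ne0$ be a symbol of order $m$ and Euler degree $d$. The symplectic form of $\mathcal O$ has degree $1$, so it turns $F$ into a symmetric differential $m$-form of degree $d+m$. This form is regular on the smooth locus of $M$. Put $\xi_\alpha=db_\alpha/b_\alpha$, regard $\xi=\sum\xi_\alpha w_\alpha$ as a point of $\mathfrak t^*$, and expand
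$$F=\sum_\nu r^\nu F_\nu(w,dw,\xi).$$
By (F2), each $F_\nu$ is regular away from the hyperplanes $z_e=0$.

Fix a total order on $I$. The *leading exponent* $\mu$ of $F$ is the lexicographically largest $\nu$ with $F_\nu\neq0$. Write $l_e=l_e(\mu)$.

The set of exponents is $W$-stable. Hence $\mu$ is weakly decreasing on each layer. For the same reason, if $\omega$ is a transposition and $\mu$ is moved along the line in the direction of its root, the exponents encountered all lie between $\mu$ and $\omega\mu$.

**Proposition 3.1.** *There is a nonzero bihomogeneous polynomial $\sigma(w,\xi)$ on $\mathfrak t\times\mathfrak t^*$ with*
$$\deg_w\sigma-\deg_\xi\sigma=d-\Delta(\mu)$$
*and with the following property. For each edge $e$, the coefficient of $\tau^q$ in $\sigma(w,\xi+\tau z_e)$ vanishes along $z_e(w)=0$ to order at least*
$$\begin{cases}(q-l_e)/2&\text{if $e$ is a matter edge,}\\ q-l_e&\text{if $e$ is a root edge.}\end{cases}$$

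*Proof.* Let $F_\mu^{\rm top}$ be the part of $F_\mu$ of highest degree $p$ in $\xi$. Its degree in $dw$ is $m-p$, so its degree in $w$ is $d+p-\deg r^\mu$. Set
$$\sigma=F_\mu^{\rm top}\prod_{\mathrm{root}}z_e^{\,l_e},$$
with a general constant vector substituted for $dw$. The degree formula follows. It remains to prove regularity and the vanishing bound along each hyperplane.

Fix $e$, and write $z=z_e$ and $l=l_e$. Choose linear coordinates $(z,z_2,\dots)$ on $\mathfrak t$. Choose logarithmic coordinates $(x,x_2,\dots)$ on the torus such that $x_2,x_3,\dots$ have the form $\log b^\nu$ with $z(\nu)=0$. For a matter edge take $e^x=b^\nu$ with $z(\nu)=1$. For a root edge $\alpha\beta$ with $\mu_\alpha\ge\mu_\beta$, take $e^x=b_\alpha/b_\beta$, and take $z_2,z_3,\dots$ invariant under the transposition. Call the coordinates other than $z$ and $x$ *spectators*. Adding a multiple of $z$ to $\xi$ changes only $dx$.

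By (F2) and (F3), near a general point of the hyperplane, $M$ is the product of a surface and the space of spectators, up to an étale cover. Take the Fourier component of $F$ in the spectator torus that contains $\mu$. Extract the coefficient of a monomial in the spectator differentials, and give the spectators general values. The result is a symmetric form that is holomorphic on the smooth locus of the surface.

Each term of $F^{\rm top}_\mu$ is the term of highest degree in $dx$ in the $\mu$-component of one of these forms. It is therefore enough to estimate that term.

*Matter edges.* The surface is a cyclic quotient of the $(u,v)$-plane, where $z=uv$ and $e^x=u^{N_e}$. The whole torus acts on this model, so the $\mu$-component is holomorphic by itself. By Hartogs' theorem it extends over $u=v=0$.

Up to a unit, $r^\mu$ is $u^l$ or $v^l$. The two cases are symmetric, so assume the first. The $\mu$-component is then
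$$u^l\Bigl(c(z)\,dx^q\,dz^k+\text{terms divisible by }dz^{k+1}\Bigr).$$
Since $(z,u)$ are coordinates where $u\ne0$, the function $c$ is regular at $0$.

The form $dz=u\,dv+v\,du$ vanishes only at the origin, so we may divide by $dz^k$ without losing holomorphy. Evaluate the quotient on $\partial_u-\partial_v$ at $u=v=\epsilon$. This shows that $\epsilon^{l-q}c(\epsilon^2)$ is holomorphic. Hence $\operatorname{ord}c\ge(q-l)/2$.

*Root edges.* Write $y$ in place of $z$. The surface has coordinates $y^2$, $a=\cosh(x/2)$ and $c=\sinh(x/2)/y$, subject to $a^2-y^2c^2=1$. It is smooth. Our form is
$$G=\sum_{j=0}^le^{(l/2-j)x}\,G_j(y,dy,dx),$$
where each $G_j$ is meromorphic at $y=0$, and $j=0$ gives the $\mu$-component. Put
$$\eta=dx-2\,dy/y,\qquad \pi=y\,dx,\qquad\theta=y\,dy .$$

*Claim 1. As a polynomial in $dy$ and $\eta$, the form $y^lG_0$ has coefficients regular at $y=0$.*

For large $|c|$, use the coordinates $c$ and $y'=a/c$. Then $y^2=y'^2-c^{-2}$ and $e^{x/2}=c(y+y')$. The coefficients of $c^{-l}G$ with respect to $dy'$ and $dc/c$ are holomorphic for $y'$ in a fixed small disc.

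Near the boundary circle, take the branch of $y$ close to $y'$ and let $c\to\infty$. The coefficients converge uniformly to those of
$$(2y)^l\,G_0(y,\;dy,\;2\,dc/c+2\,dy/y).$$
By the maximum principle the limit is holomorphic in the disc. This proves Claim 1.

*Claim 2. As a polynomial in $\pi$ and $\theta$, the form $y^{3l}G_0$ has coefficients regular at $y=0$.*

Let $\phi$ be the largest pole order of the $G_j$, written as polynomials in $\pi,\theta$. The coefficient of $y^{-\phi}$ in $G$ is a nonzero combination of $l+1$ exponentials. So it vanishes at $x=0$ to some order $i\le l$.

Put $t=x/y$. The functions $a$ and $c$ are holomorphic in $(t,y^2)$, so $G$ is a holomorphic form in these two variables. We have $d(y^2)=2\theta$ and $dt=(\pi-t\theta)/y^2$. Expand
$$G=\sum_hy^hg_h(t,\pi,\theta).$$
Each $g_h$ is a polynomial. For $h<0$ it is divisible by $(\pi-t\theta)^{\lceil-h/2\rceil}$. Hence $\deg_tg_h\ge-h/2$ whenever $g_h\ne0$.

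Take $h=i-\phi$. The monomial $t^iy^h=x^iy^{-\phi}$ occurs in $G$, and no higher power of $t$ occurs in $g_h$, by the maximality of $\phi$. Thus $i\ge(\phi-i)/2$, so $\phi\le3l$. This proves Claim 2.

Now write $y^lG_0=\sum_jc_j(y)\,\pi^{k-j}\eta^j$. Since $\pi=y\eta+2\,dy$, Claim 1 gives $\operatorname{ord}c_j\ge0$. Since $y^2\eta=y\pi-2\theta$, Claim 2 gives $\operatorname{ord}c_j\ge2(j-l)$. So $\operatorname{ord}c_j\ge\max(0,j-l)$.

Substitute $\pi=y\eta+2\,dy$. The coefficient of $\eta^q\,dy^{k-q}$ then has order at least $\max(0,q-l)$. The term of highest degree in $\eta$ has the same degree and coefficient as the term of highest degree in $dx$. This is the required estimate. ∎

Since $\sigma$ is a polynomial, root edges also satisfy the weaker bound $(q-l_e)/2$.

## 4. A degree inequality

An *ear* of a subgraph is a path whose two ends are distinct vertices of the subgraph, and whose interior is nonempty and lies outside the subgraph. An *ear graph* is a subgraph $H$ that contains all of $I\cup\{*\}$ and is built from one root edge $e_0$ by successively adding ears. Put
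$$\operatorname{cost}(H)=2l_{e_0}+\sum_{e\in H,\ e\ne e_0}l_e .$$

**Proposition 4.1.** *For every ear graph $H$, we have $\deg_w\sigma-\deg_\xi\sigma\ge-\frac12\operatorname{cost}(H)$.*

*Proof.* For a subspace $L\subset\mathfrak t^*$, let $\nu_L$ be the least order in $\epsilon$ of $\sigma(w(\epsilon),\xi(\epsilon))$ over all arcs with
$$w(\epsilon)\in L^\perp+\epsilon\,\mathfrak t[[\epsilon]],\qquad\xi(\epsilon)\in\epsilon^{-1}L+\mathfrak t^*[[\epsilon]].$$
Equivalently, extend a basis of $L$ to coordinates on $\mathfrak t$. Give the coordinates in $L$ weight $1$, the dual $\xi$-coordinates weight $-1$, and all others weight $0$. Then $\nu_L$ is the lowest weight occurring in $\sigma$.

In particular $\nu_{\mathfrak t^*}=\deg_w\sigma-\deg_\xi\sigma$. Also $\nu_L\ge-l_{e_0}$ for $L=\mathbb Cz_{e_0}$, by Proposition 3.1.

Let $L$ be spanned by the forms $z_e$ of the subgraph built so far. Add an ear with edge forms $z_0,\dots,z_k$, where $k\ge1$, and corresponding numbers $l_0,\dots,l_k$. Orient the edges along the path. Then $y=\sum z_i$ is a nonzero element of $L$, and this is the only relation among the $z_i$ modulo $L$. Let $L'=L+\sum\mathbb Cz_i$. By induction it suffices to prove
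$$\nu_{L'}\ge\nu_L-\tfrac12\sum l_i. \tag{1}$$

Giving general values to the variables of weight zero for $L'$, we may assume $L'=\mathfrak t^*$. The edge bounds and the lower bound on $\nu_L$ are linear conditions on $\sigma$, stable under $(w,\xi)\mapsto(cw,\xi/c)$. So we may replace $\sigma$ by its component of lowest weight $\nu_{L'}$.

Choose general $w^0\in\mathfrak t$, $\xi^0\in L$ and $c_0,\dots,c_k\in\mathbb C$. Put
$$Q(\tau)=\frac1{y(w^0)}\sum_iz_i(w^0)(1+c_i\tau)^2 .$$
This quadratic has two distinct roots, neither equal to any $-1/c_i$. Define $w(\tau)$ by
$$z_i(w(\tau))=(1+c_i\tau)^2z_i(w^0),\qquad z(w(\tau))=Q(\tau)\,z(w^0)\quad(z\in L).$$
These equations respect the relation $y=\sum z_i$. Define
$$\xi(\tau)=\sum_i\frac{c_i}{1+c_i\tau}\,z_i+\frac{\xi^0-\frac12Q'(\tau)\,y}{Q(\tau)} .$$

The point $(w(0),\xi(0))$ is general, so $f(\tau)=\sigma(w(\tau),\xi(\tau))$ is a nonzero rational function. Its order at $-1/c_i$ is at least $-l_i$, by the edge bounds. Its order at each root of $Q$ is at least $\nu_L$. It is regular at all other finite points.

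At infinity, $w(\tau)=O(\tau^2)$. Also $\xi(\tau)=O(\tau^{-2})$, because the two terms $\pm y/\tau$ cancel. Hence $f=O(\tau^{2\nu_{L'}})$. Counting zeros and poles gives $2\nu_{L'}\ge2\nu_L-\sum l_i$, which is (1). ∎

## 5. Choosing the ears

Assume the hypothesis of Theorem A. Let $s$ be the number of parts of $\lambda$ that are at least $2$, and let $s'$ be the number of nonzero parts. Then:

- $k_i$ increases strictly for $0\le i\le s$, is constant for $s\le i\le s'$, and equals $n-i$ for $i\ge s'$;
- $1\le N_s\le\lambda_s$, and $N_{s'}=1$ if $s'>s$;
- $k_j\ge17j$ for $j\le s$.

For $i\le s$, call the vertices $\alpha_i,\alpha_i'$ in positions $\lfloor k_i/2\rfloor$ and $\lfloor k_i/2\rfloor+1$ of $I_i$ the *medians*.

**Proposition 5.1.** *Let $\mu$ be weakly decreasing on each layer. There is an ear graph $H$ with $\operatorname{cost}(H)\le2\Delta(\mu)$. The inequality is strict unless $\mu$ vanishes at all medians.*

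*Proof.* **Level sets.** Consider the sets $S=\{\mu_\alpha\ge h\}$ and $S=\{\mu_\alpha\le-h\}$, for $h=1,2,\dots$, counted with repetition. They do not contain $*$. Say that $S$ *cuts* an edge if it contains exactly one end. Then $l_e$ is $N_e$ times the number of level sets that cut $e$.

For a level set $S$, put $a_i=|S\cap I_i|$, with $a_0=a_n=0$, and put $\delta_i=|a_{i+1}-a_i|$. The contribution of $S$ to $2\Delta(\mu)$ is
$$\sum N_ia_i+\sum\bigl(a_i(k_{i+1}-a_{i+1})+a_{i+1}(k_i-a_i)\bigr)-2\sum a_i(k_i-a_i)=\sum_{i=0}^{n-1}\delta_i^2, \tag{2}$$
because $N_i=2k_i-k_{i-1}-k_{i+1}$.

**Paths.** For each $0\le i<n$, pad the smaller of $I_i$ and $I_{i+1}$ with dummy vertices of value $0$. Sort both lists by value and match them in order. A level set is an initial segment of both lists or a final segment of both. So it cuts exactly $\delta_i$ of these pairs.

The pairs without dummies are matter edges. They form disjoint chains covering $I$. The left end of every chain lies in a layer $\le s$. Exactly one chain has its right end in each of the layers $s',\dots,n-1$. Each end of a chain is matched with a dummy.

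Join the right ends in layers $n-1$ and $n-2$ by a matter edge, then those in layers $n-3$ and $n-4$, and so on. We obtain disjoint paths covering $I$. Their ends are the left ends of the chains, together with at most one unpaired right end, in layer $s'$.

**The graph.** Start with $e_0=\alpha_1\alpha_1'$ and the ear
$$\alpha_1,\alpha_2,\dots,\alpha_s,\ *,\ \alpha_s',\dots,\alpha_2',\alpha_1' .$$
Together they form a cycle. Extend each path by an *attaching edge* at each end that is not a median. An end in a layer $\le s$ is attached to a median of that layer. The unpaired right end, if it lies in a layer $s'>s$, is attached to $*$.

Cut the extended paths at the medians, and discard the pieces with no interior vertex. Each attachment to a median can be made in two ways, so we can arrange that every piece has two distinct ends on the cycle. The pieces are then ears. Adding them gives an ear graph $H$.

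**The count.** Fix a level set $S$. If $S$ cuts an edge joining two right ends, then it contains one of those ends and cuts that end's dummy pair. The same is true of an attaching edge whose end on the cycle lies outside $S$. Different edges give different dummy pairs.

So if $S$ contains no median, its contribution to the cost is at most $\sum\delta_i\le\sum\delta_i^2$.

Otherwise, let $j\le s$ be the last layer in which $S$ contains a median, and put $\kappa=k_j/j\ge17$. Note that $\lambda_j\le\kappa+1$. Beyond $\sum\delta_i$, there are two further contributions to the cost.

- There are at most $k_j-1$ attaching edges in layers $\le j$. Indeed, $k_j$ chains start there, two of them at $\alpha_1$ and $\alpha_1'$, and there is at most one unpaired right end.
- The cycle contributes at most $2+2(j-1)+2\lambda_j$, counting multiplicities and counting $e_0$ twice.

Their sum is at most $j\kappa+2j+2\kappa+1\le j(3\kappa+3)$.

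On the other hand, $a_j\ge(k_j-1)/2$. So the mean of $\delta_0,\dots,\delta_{j-1}$ is at least $(\kappa-1)/2$. Every $\delta_i^2-\delta_i$ is nonnegative, and convexity gives
$$\sum_i(\delta_i^2-\delta_i)\ge j\,\frac{(\kappa-1)(\kappa-3)}4>j(3\kappa+3).$$
The last inequality says $\kappa^2-16\kappa-9>0$, which holds for $\kappa\ge17$.

In this case the contribution of $S$ to the cost is therefore strictly less than (2). Summing over $S$ proves the proposition. ∎

## 6. Proofs of Theorem A and Corollary C

**Theorem A(1).** For a nonzero symbol of Euler degree $d$, Propositions 3.1, 4.1 and 5.1 give
$$d\ge\Delta(\mu)-\tfrac12\operatorname{cost}(H)\ge0 .$$
A nonzero operator of degree $d$ has a nonzero principal symbol of degree $d$. This proves (1).

**Theorem A(2).** Write $\mathcal R=R(T^*\mathcal O)$. By the strict inequality in Proposition 5.1, the leading exponent of every nonzero element of $\mathcal R_0$ vanishes at $\alpha_1$ and $\alpha_1'$. Comparing leading exponents shows that $b_{\alpha_1}$ and $b_{\alpha_1'}$ are algebraically independent over $\mathcal R_0$. They lie in a finite extension of the function field of $T^*\mathcal O$. Therefore
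$$\operatorname{trdeg}\mathcal R_0\le\dim T^*\mathcal O-2. \tag{3}$$

Suppose that $\mathcal R$ is finitely generated. The smooth quasi-affine variety $T^*\mathcal O$ is then open in $\operatorname{Spec}\mathcal R$, with complement of codimension at least two. By part (1) we may form $\operatorname{Proj}\mathcal R$ for the Euler grading. It contains $T^*\mathcal O/\mathbb C^*$, again with complement of codimension at least two.

By (3), a general fibre of $\operatorname{Proj}\mathcal R\to\operatorname{Spec}\mathcal R_0$ is projective of positive dimension. Cutting it by general hyperplanes gives a complete curve $C\subset T^*\mathcal O/\mathbb C^*$. The symbol $\varepsilon\in\mathcal R_0$ of the Euler vector field is a nonzero constant on $C$.

The Liouville form of $T^*\mathcal O$ is $\mathbb C^*$-invariant, and its value on the generator of the action is $\varepsilon$. Divided by $\varepsilon$, it defines a holomorphic connection on the tautological $\mathbb C^*$-bundle over the normalization of $C$. That bundle must then have degree zero. But its dual is ample, a contradiction. ∎

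**Corollary C(1).** The cotangent bundle of the full flag variety contains the principal orbit $\mathcal O$ as an open subset, and has the same regular functions. By Theorem A, every differential operator preserves the ideal $R_{>0}(\mathcal O)$.

Suppose $P\Lambda^x=L^x$ with $x\ne0$. Since $P$ is surjective on $R(\mathcal O)$, we have $P(1)\notin R_{>0}(\mathcal O)$. Since $\Lambda^x$ is adjoint to multiplication by a nonzero linear function, some $f\in R_1(\mathcal O)$ has $\Lambda^xf=1$. Then $L^xf=P(1)\notin R_{>0}(\mathcal O)$, a contradiction.

**Corollary C(2).** Let $p(n)$ be the partition function. Exactly $p(n-6)$ partitions of $n$ have $\lambda_1-\lambda_2\ge6$. A partition that fails the hypothesis of Theorem A has more than $n/18$ parts. Deleting the first column shows that there are at most $\sum_{j<17n/18}p(j)$ of these. By the Hardy–Ramanujan formula, the first count is asymptotic to $p(n)$ and the second is $o(p(n))$. ∎

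## 7. Proof of Theorem B

Let $N=\lambda_i-\lambda_{i+1}\ge6$. Obtain $\lambda'$ from $\lambda$ by moving two boxes from row $i$ to row $i+1$. Let $X$ be the corresponding slice. It has a single nonempty layer, with $k_i=2$ and $N_i=N$.

### 7.1. The slice

The model below is that of the singularities $\mathcal Y(N)$ in [BBFJLS], which cover $X$. The $GL_2$-symmetry that we use appears there.

Write $w_j=u_jv_j$ and $b_j=u_j^N$, where $u_j$ and $v_j$ have degree $\frac12$. Put
$$g=\begin{pmatrix}u_1&u_2\\v_2&v_1\end{pmatrix},\qquad y=\det g=w_1-w_2 .$$
By (F2), the open set $y^2\ne0$ of $X$ is $GL_2/\Gamma$, where $\Gamma=(\mathbb Z/N)\wr S_2$ acts freely in codimension one.

The elements of $\Gamma$ act by simultaneous left and right multiplication. The right factors form a dihedral group $\overline\Gamma\subset PGL_2$ of order $2N$. The conjugates of the transposition are the right multiplications by the $N$ reflections
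$$\gamma=\begin{pmatrix}0&\zeta\\\zeta^{-1}&0\end{pmatrix},\qquad\zeta^N=1 .$$

Let $B_\gamma$ be the blow-up of $\mathrm{Mat}_2$ along the fixed plane of $\gamma$, divided by $\gamma$. By (F1) and (F3), the locus $y^2=0$ in $X$ is a single divisor. The rational map $B_\gamma\dashrightarrow X$ sends the exceptional divisor onto it, and is étale at the generic point of that divisor. Indeed, $y^2$ is a uniformizer on both sides, and $w_1$, $b_1$ and $(b_1-b_2)/y$ are algebraically independent on the exceptional divisor.

Let $\mathcal E\subset\mathcal D(GL_2)$ consist of the operators that, for every $\gamma$, are $\gamma$-invariant and regular at the generic point of the exceptional divisor of $B_\gamma$. Since $X$ is normal,
$$\mathcal D(X)=\mathcal E^\Gamma .$$

The algebra $\mathcal E$ is stable under left translations. It contains the copy $U^{\rm left}$ of $U(\mathfrak{gl}_2)$ generated by infinitesimal left translations, and $\mathcal D(GL_2)=\mathbb C[GL_2]\otimes U^{\rm left}$.

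Define the *pole order* $\phi(P)$ of $P\ne0$ to be the least integer such that
$$y^{\phi(P)}P\in\mathbb C[\mathrm{Mat}_2]\otimes U^{\rm left}.$$
Then $\phi(PP')\le\phi(P)+\phi(P')$. If $P$ has degree $d$, then $d+\phi(P)\ge0$.

Put $\rho_0=6/(N-6)\in(0,\infty]$.

**Proposition 7.1.**

(a) *If $P\in\mathcal E$ has degree $d$ and $\phi(P)>0$, then $d>(\frac N6-1)\,\phi(P)$.*

(b) *For every $0<\rho<\rho_0$ there are $d>0$ and $P\in\mathcal D_d(X)$ with $\phi(P)>\rho d$.*

### 7.2. Reduction to invariant operators

**Lemma 7.2.** *Suppose $\mathcal E$ contains an operator of degree $d$ and pole order $\phi$. Then for some $k\ge1$ it contains an operator of degree $kd$ and pole order $k\phi$ that is invariant under left translation by $SL_2$.*

*Proof.* Let $V_0=\{y=0\}\subset\mathrm{Mat}_2$. Consider the operators $P\in\mathcal E$ of degree $kd$ and pole order at most $k\phi$. Reduce $y^{k\phi}P$ modulo $y$, and take the top term for the filtration of $U^{\rm left}$. These top terms span an $SL_2$-stable subspace
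$$J_k\subset\mathbb C[V_0\times\mathfrak{gl}_2^*].$$
We have $J_kJ_{k'}\subset J_{k+k'}$, $J_0\supset\mathbb C[\mathfrak{gl}_2^*]$ and $J_1\ne0$. By complete reducibility, it suffices to find a nonzero invariant in some $J_k$ with $k\ge1$.

Suppose there is none. A nonzero finite-dimensional submodule $V\subset J_1$ gives a nonzero equivariant map $\Psi:V_0\times\mathfrak{gl}_2^*\to V^*$. Every invariant function on $V^*\times\mathfrak{gl}_2^*$ then takes the same value at $(\Psi(a,\xi),\xi)$ as at $(0,\xi)$.

Let $\xi$ be regular and diagonal. Its orbit is closed, so $0$ lies in the closure of the orbit of $\Psi(a,\xi)$ under the diagonal torus. Thus $\Psi(a,\xi)$ has only positive weights or only negative weights. By irreducibility, the same alternative holds for all $a$ and all diagonal $\xi$. The Weyl group exchanges the two alternatives. So $\Psi$ vanishes for diagonal $\xi$, and hence everywhere. This is a contradiction. ∎

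### 7.3. The invariant operators

An $SL_2$-invariant operator of degree $d$ on $GL_2$ has the form $y^dF$. Here $d\in\mathbb Z$, and $F$ lies in the copy $U$ of $U(\mathfrak{gl}_2)$ generated by infinitesimal right translations.

The centre of $U$ is $Z=\mathbb C[E,C]$, where $E$ is the Euler field of $\mathrm{Mat}_2$ and $C$ is the Casimir element of $\mathfrak{sl}_2$. We have the harmonic decomposition
$$U=\bigoplus_{i\ge0}Z\otimes\mathcal H_i ,$$
where $\mathcal H_i\subset U(\mathfrak{sl}_2)$ is the module of binary forms of degree $2i$. Write $F=\sum_{i\le m}F^{(i)}$ accordingly, with $F^{(m)}\ne0$.

When $F^{(i)}$ is expressed in terms of $U^{\rm left}$, its coefficients are matrix coefficients of $\mathrm{Sym}^{2i}\otimes\det^{-i}$. Therefore
$$\phi(y^dF)=m-d. \tag{4}$$

Fix $\gamma$, and conjugate it by an element of $SL_2$ to $\operatorname{diag}(1,-1)$. Let $p,q$ be the columns of $g$ in this basis, and put
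$$\Omega=q\cdot\partial_q,\qquad e=p\cdot\partial_q,\qquad f=q\cdot\partial_p,\qquad h=E-2\Omega .$$
Let $e_j=e^j$ for $j\ge0$ and $e_j=f^{-j}$ for $j<0$. The vector of weight $2j$ in $\mathcal H_i$ is $e_jh_{ij}$, where $h_{ij}\in\mathbb C[C][h]$ is monic in $h$ of degree $i-|j|$. So
$$F=\sum_je_jA_j,\qquad A_j\in Z[\Omega],\qquad\deg_\Omega A_j\le m-|j| .$$

**Lemma 7.3.** *The operator $y^dF$ satisfies the condition defining $\mathcal E$ at $\gamma$ if and only if $A_j=0$ whenever $j-d$ is odd, and*
$$\Omega(\Omega-2)\cdots(\Omega-2c+2)\ \text{ divides }\ A_{d+2c}\quad\text{for all }c\ge1. \tag{5}$$

*Proof.* Local coordinates on $B_\gamma$ are $p$, $t=q_1/q_2$ and $z=q_2^2$. In them, $\Omega=2z\partial_z$. The summand $y^de_jA_j$ has degree $d-j$ in $q$. This gives the parity condition, and shows that regularity can be tested on each summand.

An operator of degree $-2c$ in $q$ is $z^{-c}$ times a polynomial in $\Omega$, whose coefficients are rational differential operators in $(p,t)$. It is regular along $z=0$ exactly when this polynomial vanishes at $\Omega=0,2,\dots,2c-2$.

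Specialize $\Omega$ to a constant. The factor $y^de_j$ remains nonzero, as one sees from its principal symbol. The centre $Z$ injects, because trace and determinant are algebraically independent on the hyperplane $\Omega=0$ of $\mathfrak{gl}_2^*$. Rational differential operators form a domain, so the vanishing condition is exactly (5). ∎

**Proof of Proposition 7.1(a).** By Lemma 7.2 we may take $P=y^dF$. Put $\phi=m-d>0$.

If $A_j\ne0$, then (5) gives $(j-d)/2\le m-j$, that is, $m-j\ge\phi/3$. In a basis $\mathsf x,\mathsf y$ of eigenvectors of $\gamma$, the vector of weight $2j$ in $\mathcal H_m$ is a multiple of $\mathsf x^{m+j}\mathsf y^{m-j}$. The $N$ reflections give $N$ distinct points $\mathsf y=0$ of $\mathbb P^1$. Hence:
$$F^{(m)}\text{ vanishes to order at least }\lceil(m-d)/3\rceil\text{ at each of these $N$ points.} \tag{6}$$
It follows that $2m\ge N\phi/3$, which is the inequality $d\ge(\frac N6-1)\phi$.

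Suppose equality holds. Then $\phi=3l$ for an integer $l\geq1$, and $2m=Nl$. The form $F^{(m)}$ has zeros of order exactly $l$ at the $N$ points, and no other zeros.

Fix $\gamma$ and put $j=m-l=d+2l$. Then $A_{j'}=0$ for $j'>j$, so $F^{(m-1)}$ vanishes to order at least $l-1$ at $\mathsf y=0$. The polynomial $A_j$ has degree $l$, so (5) determines it up to a nonzero factor $a\in Z$:
$$A_j=a\prod_{i=0}^{l-1}(h-E+4i)=a\,h_{m,j}+a\,(c_0-lE)\,h_{m-1,j}+\cdots .$$
Here $c_0\in\mathbb C[C]$ depends only on $m$ and $l$.

Consider the rational one-form
$$\frac{F^{(m-1)}}{F^{(m)}}\,(\mathsf x\,d\mathsf y-\mathsf y\,d\mathsf x)$$
on $\mathbb P^1$ over the fraction field of $Z$. It has at most simple poles at the $N$ points, and no other poles. Its residue at $\mathsf y=0$ is $c_1(c_0-lE)$, where $c_1\in\mathbb C^*$ depends only on $m$ and $l$.

The reflections are conjugate under $SL_2$, so the residue is the same at all $N$ points. It is nonzero because $E\notin\mathbb C[C]$. This contradicts the residue theorem. ∎

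**Proof of Proposition 7.1(b).** Take $d>0$ even, so that $y^d$ is $\Gamma$-invariant. Let $\mathcal S_m$ be the $Z$-module of $\overline\Gamma$-invariant elements $F\in\bigoplus_{i\le m}Z\otimes\mathcal H_i$ with $y^dF\in\mathcal E$. Then $y^d\mathcal S_m\subset\mathcal D_d(X)$. We compute the rank of $\mathcal S_m$ for $m=\lfloor(1+\rho)d\rfloor$, with $0<\rho<\rho_0$ fixed and $d\to\infty$.

We have $\dim\mathcal H_i^{\overline\Gamma}=i/N+O(1)$. For invariant $F$ the parity condition is automatic, and (5) need only be imposed at one $\gamma$. The number of $Z$-linear conditions is at most
$$\sum_{c\ge1}\min\bigl(c,\ (m-d-2c+1)_+\bigr)=\frac{(m-d)^2}{12}+O(d).$$
Hence
$$\operatorname{rk}\mathcal S_m\ge\frac{m^2}{2N}-\frac{(m-d)^2}{12}-O(d).$$

For the opposite bound, divide the top component $F^{(i)}$ by the factor that (6) forces. The quotient is a semi-invariant of the binary dihedral group, for a prescribed character. In degree $D$ such forms span a space of dimension at most $D/(2N)+O(1)$. So for $i\le m$,
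$$\operatorname{rk}(\mathcal S_i/\mathcal S_{i-1})\le\frac iN-\frac{(i-d)_+}6+O(1).$$
The main term is nonnegative because $\rho<\rho_0$. Summing over $i$ matches the lower bound, and so
$$\operatorname{rk}\mathcal S_m=d^2\Bigl(\frac{(1+\rho)^2}{2N}-\frac{\rho^2}{12}\Bigr)+O(d).$$

The coefficient of $d^2$ is strictly increasing on $(0,\rho_0)$. Choose $\rho'\in(\rho,\rho_0)$. For large $d$, some $F$ lies in $\mathcal S_{\lfloor(1+\rho')d\rfloor}$ but not in $\mathcal S_{\lfloor(1+\rho)d\rfloor}$. By (4), $\phi(y^dF)>\rho d$. ∎

### 7.4. From the slice to the orbit

Proposition 7.1(a) and the inequality $d+\phi\ge0$ show that $\mathcal D(X)$ lives in degrees $d\in\frac12\mathbb Z_{\ge0}$. For $0<\rho<\rho_0$ define
$$\mathcal B^\rho_d=\{P\in\mathcal D_d(X):\phi(P)\le\rho d\},\qquad\mathcal B^\rho=\bigoplus_d\mathcal B^\rho_d .$$
These form an increasing family of subalgebras. By (a), each contains $\mathcal D_0(X)$, and their union is $\mathcal D(X)$. By (b), each is proper.

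Let $\mathcal D'$ be the Ore localization of $\mathcal D(\mathcal O)$ at the generic point of $\mathcal O_{\lambda'}$, and let $K=\mathbb C(\mathbb A^r)$. By (F5), $\mathcal D'$ is obtained from $\mathcal D(K)\otimes\mathcal D(X)$ by inverting the functions whose component of degree zero is nonzero. Expansion by degree gives
$$\mathcal D(X)\subset\mathcal D'\subset\prod_{d\ge0}\mathcal D(K)\otimes\mathcal D_d(X).$$

Let $\widehat{\mathcal B}^\rho=\prod_d\mathcal D(K)\otimes\mathcal B^\rho_d$. Since $R(X)$ is finitely generated, $\widehat{\mathcal B}^\rho$ contains the whole local ring of functions once $\rho$ is close enough to $\rho_0$. Consequently every finite subset of $\mathcal D'$ lies, together with that local ring, in some $\widehat{\mathcal B}^\rho$. No $\widehat{\mathcal B}^\rho$ contains $\mathcal D(X)$. Hence **$\mathcal D(\mathcal O)$ is not finitely generated.**

Suppose $\mathcal D(\mathcal O)$ is left Noetherian. Then so is $\mathcal D'$. The elements of $\mathcal D'$ with zero component in degree $0$ form an ideal. It has finitely many left generators $P_1,\dots,P_k$, and they all lie in some $\widehat{\mathcal B}^\rho$.

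Write any $P\in\mathcal D_d(X)$ with $d>0$ as $\sum Q_jP_j$, and take components of degree $d$. Only components of the $Q_j$ of degree less than $d$ occur. By induction on $d$, we get $\mathcal D_d(X)=\mathcal B^\rho_d$ for all $d$. This contradicts the properness of $\mathcal B^\rho$. The same argument applies on the right. Hence **$\mathcal D(\mathcal O)$ is neither left nor right Noetherian.**

Finally, $\mathcal D'$ has no components of negative degree, so it preserves the maximal ideal of the local ring. The ideal of $\overline{\mathcal O}_{\lambda'}$ is therefore a proper nonzero $\mathcal D(\mathcal O)$-submodule of $R(\mathcal O)$. The annihilator of the quotient module is a proper nonzero two-sided ideal. Hence **neither $R(\mathcal O)$ nor $\mathcal D(\mathcal O)$ is simple.** This proves Theorem B. ∎
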